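\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\mo}{\vDash}
\newcommand{\se}{\subseteq}
\newcommand{\Lm}{\mathrm{L}_m}
\newcommand{\wK}{\mathrm{wK4}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\Zm}{\mathbb{Z}_m}
\newcommand{\ff}[1]{\widehat{#1}}

\title{Simple filtrations for $\wK$ and its relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
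Kudinov and Shapirovsky proved that, for every $m>0$, the frames of the modal logic $\Lm=\mathrm{K}+\Di^{m+1}p\to\Di p\vee p$ admit filtration. We give a short elementary proof, in which the filtered relation is the intersection of two explicitly defined relations. We also shorten the proof of their second theorem, the finite model property of canonical subframe extensions of $\Lm$. Finally, a variant of our construction gives definable filtrations, which answers one of their questions.
\end{abstract}

\section{Introduction}

A filtration turns a model into a finite quotient and preserves the truth of a given finite set of formulas. The difficulty is usually to keep the quotient in the required class of frames: pairs have to be added to its relation, and an added pair may make a formula $\Di\vf$ true where it was false.

We consider frames $(X,R)$ which, for a fixed $m>0$, satisfy
\begin{equation}\label{eq:Lm}
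R^{m+1}\se R\cup Id_X .
\end{equation}
Their logic is denoted by $\Lm$. The first logic in this family is Esakia's $\wK$ \cite{Esa01}. The finite model property was established for $\wK$ in \cite{BEG11}, and for its subframe extensions in \cite{BGJ11}, generalizing Fine's theorem on transitive logics \cite{Fin85}. Filtrations for the stronger condition $R^{m+1}\se R$ go back to Gabbay \cite{Gab72}.

Kudinov and Shapirovsky \cite{KS24} showed that the class of $\Lm$-frames admits filtration for every $m>0$. Their proof assigns a modal algebra to each cluster, and uses a local tabularity theorem from \cite{SS16} to bound these algebras. The minimal filtered relation is then closed under \eqref{eq:Lm}. Eight lemmas, mostly about paths and clusters in the quotient, lead to the conclusion that this closure is a filtration. We know of no other proof for $m>1$.

In Theorem~\ref{thm:main}, we prove the same statement without algebras, local tabularity, or a closure operation. Call a cluster \emph{singular} if it contains a closed walk of length $m+1$. We define two relations $P$ and $Q$, each of which contains $R$ and satisfies \eqref{eq:Lm} on a finite quotient. The pairs in $P$ are harmless when they start in a non-singular cluster, and the pairs in $Q$ are harmless when they start in a singular one. Since \eqref{eq:Lm} is preserved under intersections, $P\cap Q$ gives a filtration. In particular, we never have to study how the two kinds of clusters interact in the quotient.

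Several ingredients come from earlier work. The relation $P$ counts lengths of walks modulo $m$, as in \cite{Gab72}. The ideas of separating two kinds of clusters, and of recording information about clusters in the equivalence, are taken from \cite{KS24}. Proposition~\ref{prop:walks}, our only structural fact about $\Lm$-frames, is a variant of \cite[Lemma 6.5]{SS16} combined with observations in \cite[Section 3.2]{KS24}, where the argument of going round a closed walk also appears. We prove it from scratch. What is new is the relation $Q$ and the use of the intersection.

The second theorem of \cite{KS24} says that canonical subframe extensions of $\Lm$ have the finite model property. In Theorem~\ref{thm:selective}, we derive it from the same proposition. Here the method, selection of maximal points, is that of \cite{Fin85,KS24}; Dvorkin \cite{Dvo24} applies it to a wider family of pretransitive logics. Our version is short because it needs no separate selection inside clusters.

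In Theorem~\ref{thm:definable}, we modify $Q$ to obtain definable filtrations, which solves \cite[Problem 1]{KS24}. The preceding sections do not depend on this addition.

\section{Preliminaries}

For the basic notions of normal modal logic, we refer to \cite{CZ97}.

\subsection{Frames and logics}

Let $(X,R)$ be a frame. We write $R^0=Id_X$ for the diagonal, $R^n$ for the $n$-fold composition of $R$, and $R^*=\bigcup_{n<\omega}R^n$. So $aR^nb$ means that there is a \emph{walk} of length $n$ from $a$ to $b$; points of a walk may repeat. We say that $a$ \emph{sees} $b$ if $aRb$, and put $R(a)=\{b\mid aRb\}$. Two points lie in the same \emph{cluster} if each is $R^*$-related to the other. The image of a set $Y$ under a map $f$ is denoted by $f[Y]$.

Throughout, $m>0$ and $\Lm=\mathrm{K}+\Di^{m+1}p\to\Di p\vee p$. This axiom is a Sahlqvist formula corresponding to \eqref{eq:Lm}, so $\Lm$ is the logic of the frames satisfying \eqref{eq:Lm}. These frames are called \emph{$\Lm$-frames}. Their class is closed under taking converse relations and restrictions to subsets. In an $\Lm$-frame, every walk longer than $m$ can be shortened, so
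\begin{equation}\label{eq:star}
R^*=R^0\cup R^1\cup\dots\cup R^m .
\end{equation}

A logic is \emph{canonical} if it is valid in its canonical frame. As in \cite{KS24}, a \emph{subframe} logic is a Kripke complete logic whose class of frames is closed under restrictions to non-empty subsets.

\subsection{Filtrations}

Let $M=(X,R,\theta)$ be a model and $\Gamma$ a set of formulas closed under subformulas. For $a\in X$, put $\Gamma(a)=\{\vf\in\Gamma\mid M,a\mo\vf\}$. Call a pair $(a,b)$ \emph{safe} if, for every $\Di\vf\in\Gamma$,
$$M,b\mo\vf\quad\text{implies}\quad M,a\mo\Di\vf .$$

\begin{definition}\label{def:filtration}
Let $\equiv$ be an equivalence on $X$ such that $a\equiv b$ implies $\Gamma(a)=\Gamma(b)$, and let $[a]$ be the class of $a$. A model $(X/{\equiv},\ff R,\ff\theta)$ is a \emph{filtration of $M$ through $\Gamma$} if $\ff\theta(p)=\{[a]\mid a\in\theta(p)\}$ for all variables $p\in\Gamma$, and for all $a,b\in X$:
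\begin{itemize}
\item[(F1)] if $aRb$, then $[a]\ff R[b]$;
\item[(F2)] if $[a]\ff R[b]$, then $(a,b)$ is safe.
\end{itemize}
A class $\clF$ of frames \emph{admits filtration} if, whenever $\Gamma$ is finite and the frame of $M$ is in $\clF$, some filtration of $M$ through $\Gamma$ has a finite frame belonging to $\clF$.
\end{definition}

Conditions (F1) and (F2) say that $\ff R$ lies between the minimal and the maximal filtered relations, so this is the definition used in \cite{KS24}. By the usual induction, $a$ and $[a]$ satisfy the same formulas of $\Gamma$. Hence the logic of a class that admits filtration has the finite model property.

\subsection{Tense expansions}

The \emph{tense expansion} of $\Lm$ is the normal bimodal logic obtained by adding a modality $\Di^{-1}$ with the axioms $p\to\Box\Di^{-1}p$ and $p\to\Box^{-1}\Di p$. By Sahlqvist's theorem, it is the logic of the frames $(X,R,R^{-1})$ satisfying \eqref{eq:Lm}. The following transfer theorem is needed only for Corollary~\ref{cor:fmp}.

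\begin{theorem}[\cite{KSZ14}]\label{thm:tense}
Suppose that $\clF$ admits filtration. Then the bimodal logic of the class $\{(X,R,R^{-1})\mid (X,R)\in\clF\}$ has the finite model property.
\end{theorem}

\section{Quotient filtrations for \texorpdfstring{$\Lm$}{Lm}}

\subsection{Walks in \texorpdfstring{$\Lm$}{Lm}-frames}

Recall that a cluster is \emph{singular} if it contains a point $d$ with $dR^{m+1}d$.

\begin{proposition}\label{prop:walks}
Let $C$ be a cluster in an $\Lm$-frame $(X,R)$, and let $a\in C$.
\begin{enumerate}
\item If $C$ is not singular, then $R^{mn+1}(a)\se R(a)$ for all $n<\omega$.
\item Let $C$ be singular, $aR^*b$, and $a\ne b$. If $b\notin C$ or $|C|>m+1$, then $aRb$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Since $a\notin R^{m+1}(a)$, condition \eqref{eq:Lm} gives $R^{m+1}(a)\se R(a)$. So the first $m+1$ steps of a walk from $a$ can be replaced with one step. Do this $n$ times.

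2. Take a walk $d_0Rd_1R\dots Rd_mRd_0$ in $C$, and put $D=\{d_0,\dots,d_m\}$. Indices are read modulo $m+1$. We claim that
\begin{equation}\label{eq:out}
\text{if $x\notin D$ and $d_0R^*x$, then every point of $D$ sees $x$.}
\end{equation}
Cutting a walk from $d_0$ to $x$ at its last point in $D$, we get $d_iRx_1R\dots Rx_k=x$ with all $x_j\notin D$. Then $d_{i+1}R^md_iRx_1$, so $d_{i+1}Rx_1$ by \eqref{eq:Lm}. Going round $D$, we find that all its points see $x_1$. If all points of $D$ see $x_j$, where $j<k$, then $d_lR^{m-1}d_{l+m-1}Rx_jRx_{j+1}$ for every $l$, so they all see $x_{j+1}$ by \eqref{eq:Lm}. This proves \eqref{eq:out}. The same argument for $R^{-1}$ shows that
\begin{equation}\label{eq:in}
\text{if $x\notin D$ and $xR^*d_0$, then $x$ sees every point of $D$.}
\end{equation}

We have $aR^*d_0R^*b$. If exactly one of $a,b$ is in $D$, then $aRb$ by \eqref{eq:out} or \eqref{eq:in}. If neither is in $D$, then
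$$a\,R\,d_0\,R^{m-1}d_{m-1}\,R\,b .$$
If both are in $D$, then $b\in C$, so $|C|>m+1$ and there is $z\in C\setminus D$. Writing $b=d_i$, we have
$$a\,R\,z\,R\,d_{i-m+1}\,R^{m-1}\,b .$$
In the last two cases $aR^{m+1}b$ and $a\neq b$, so $aRb$.
\end{proof}

\subsection{Filtration by an intersection}

\begin{theorem}\label{thm:main}
Let $m>0$. Then the class of all $\Lm$-frames admits filtration.
\end{theorem}

\begin{proof}
Fix a model $M=(X,R,\theta)$ satisfying \eqref{eq:Lm} and a finite set $\Gamma$ closed under subformulas. For $a\in X$ and a residue $i\in\Zm$, put
$$T_i(a)=\{\vf\in\Gamma\mid M,a\mo\Di^n\vf\text{ for some $n>0$ congruent to $i$ modulo $m$}\}.$$
Choose a map $\nu:X\to\{0,\dots,m\}$ which is injective on every cluster with at most $m+1$ points. The \emph{color} of $a$ is
$$c(a)=\bigl(\Gamma(a),\,(T_i(a))_{i\in\Zm},\,\nu(a)\bigr).$$
The set $\clK=c[X]$ of colors is finite.

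For a point $a$ in a cluster $C$, put
\begin{align*}
V(a)&=\textstyle\bigcup\{\Gamma(b)\mid aR^*b\},\\
U(a)&=\textstyle\bigcup\{\Gamma(b)\mid aR^*b\text{ and }b\notin C\},\\
E_a&=\begin{cases}
\{(c(x),c(y))\mid x,y\in C\text{ and }xRy\}&\text{if $C$ is singular,}\\
\clK\times\clK&\text{otherwise.}
\end{cases}
\end{align*}
The triple $\tau(a)=(V(a),U(a),E_a)$ depends only on $C$. We have
\begin{equation}\label{eq:E}
E_a^{m+1}\se E_a\cup Id_{\clK}.
\end{equation}
This is trivial if $C$ is not singular. If $C$ is singular and $|C|\le m+1$, then $c$ is injective on $C$, so $E_a$ is a copy of the restriction of $R$ to $C$. If $C$ is singular and $|C|>m+1$, then $E_a$ is a relation on $c[C]$ which, by Proposition~\ref{prop:walks}(2), holds between any two distinct colors in $c[C]$.

Define three relations on $X$:
\begin{align*}
a\equiv b&\quad\text{iff}\quad c(a)=c(b)\text{ and }\tau(a)=\tau(b);\\
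aPb&\quad\text{iff}\quad \Gamma(b)\se T_1(a)\text{ and }T_i(b)\se T_{i+1}(a)\text{ for all }i\in\Zm;\\
aQb&\quad\text{iff}\quad \text{(i) }V(b)\se U(a),\quad\text{or}\quad\text{(ii) }\tau(a)=\tau(b)\text{ and }(c(a),c(b))\in E_a .
\end{align*}
The equivalence $\equiv$ has finitely many classes. Whether $aPb$ or $aQb$ holds depends only on the classes $[a]$ and $[b]$.

\begin{lemma}\label{lem:P}
We have $R\se P$ and $P^{m+1}\se P$. If $aPb$ and the cluster of $a$ is not singular, then $(a,b)$ is safe.
\end{lemma}

\begin{proof}
If $aRb$, then a walk of length $n\ge0$ from $b$ extends to a walk of length $n+1$ from $a$. Hence $aPb$.

Let $a_0Pa_1P\dots Pa_{m+1}$. Then $a_0Pa_{m+1}$, because
$$\Gamma(a_{m+1})\se T_1(a_m)\se T_{1+m}(a_0)=T_1(a_0),\qquad T_i(a_{m+1})\se T_{i+m+1}(a_0)=T_{i+1}(a_0).$$

Let $aPb$, $\Di\vf\in\Gamma$, and $M,b\mo\vf$. Then $\vf\in T_1(a)$, so $M,a\mo\Di^{mn+1}\vf$ for some $n\ge0$. If the cluster of $a$ is not singular, then $M,a\mo\Di\vf$ by Proposition~\ref{prop:walks}(1).
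\end{proof}

\begin{lemma}\label{lem:Q}
We have $R\se Q$ and $Q^{m+1}\se Q\cup{\equiv}$. If $aQb$ and the cluster of $a$ is singular, then $(a,b)$ is safe.
\end{lemma}

\begin{proof}
Let $aRb$. If $b$ is in the cluster of $a$, then (ii) holds. Otherwise, no point of $R^*(b)$ is in this cluster, and (i) holds.

Let $a_0Qa_1Q\dots Qa_{m+1}$. If all steps satisfy (ii), then $\tau$ is constant along the walk, and \eqref{eq:E} gives $a_0Qa_{m+1}$ or $a_0\equiv a_{m+1}$. Otherwise, let $a_jQa_{j+1}$ be the first step where (ii) fails. This step satisfies (i), and $\tau(a_j)=\tau(a_0)$. Each of (i) and (ii) implies $V(b)\se V(a)$, so
$$V(a_{m+1})\se V(a_{j+1})\se U(a_j)=U(a_0).$$
Hence $a_0Qa_{m+1}$ by (i).

Let $aQb$, where the cluster $C$ of $a$ is singular, and let $\Di\vf\in\Gamma$ and $M,b\mo\vf$. In case (i), $\vf\in U(a)$, so $\vf$ is true at a point of $R^*(a)\setminus C$. By Proposition~\ref{prop:walks}(2), $a$ sees this point. In case (ii), there are $x,y$ with $xRy$, $c(x)=c(a)$, and $c(y)=c(b)$. Then $\vf\in\Gamma(y)$, and so $\Di\vf\in\Gamma(x)=\Gamma(a)$. In both cases $M,a\mo\Di\vf$.
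\end{proof}

On the finite set $X/{\equiv}$, put $\ff\theta(p)=\{[a]\mid a\in\theta(p)\}$ and
$$[a]\,\ff R\,[b]\quad\text{iff}\quad aPb\text{ and }aQb .$$
By the two lemmas, $R\se P\cap Q$ and all pairs in $P\cap Q$ are safe. So (F1) and (F2) hold. If $[a]\ff R^{m+1}[b]$ and $[a]\ne[b]$, then the lemmas give $aPb$ and $aQb$, that is, $[a]\ff R[b]$. Thus $(X/{\equiv},\ff R)$ is an $\Lm$-frame.
\end{proof}

\begin{remark*}
There are at most $k=(m+1)2^{(m+1)|\Gamma|}$ colors, so this filtration has at most $k\cdot4^{|\Gamma|}\cdot2^{k^2}$ points.
\end{remark*}

By Harrop's theorem, a finitely axiomatizable logic with the finite model property is decidable. So Theorems~\ref{thm:tense} and~\ref{thm:main} give the following result of \cite{KS24}.

\begin{corollary}\label{cor:fmp}
For each $m>0$, both $\Lm$ and its tense expansion are decidable logics with the finite model property.
\end{corollary}

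\section{Selective filtration and subframe extensions of \texorpdfstring{$\Lm$}{Lm}}

In this section, $L$ is a canonical logic containing $\Lm$, and $M=(X,R,\theta)$ is its canonical model. Thus $(X,R)$ is an $\Lm$-frame.

\subsection{Maximal witnesses}

For $\Di\psi\in a\in X$, put $W(a,\psi)=\{b\in R(a)\mid\psi\in b\}$. A point $b$ of this set is \emph{maximal} if $bR^*b'$ implies $b'R^*b$ for all $b'\in W(a,\psi)$. The next fact is known \cite{Fin85,Sha21,KS24}; we include a proof.

\begin{proposition}\label{prop:max}
If $\Di\psi\in a$, then $W(a,\psi)$ has a maximal point.
\end{proposition}

\begin{proof}
Put $\Box^*\chi=\bigwedge_{i\le m}\Box^i\chi$ and $H(x)=\{\chi\mid\Box^*\chi\in x\}$. By \eqref{eq:star}, $H(x)$ consists of the formulas true throughout $R^*(x)$. So $H(x)\se x$, and $xR^*y$ implies $H(x)\se H(y)$.

Also, $H(x)\se y$ implies $xR^*y$. Indeed, in a canonical model, $xR^iy$ iff $\{\chi\mid\Box^i\chi\in x\}\se y$ \cite[Proposition 5.9]{CZ97}. So if $y\notin R^*(x)$, then for each $i\le m$ there is $\chi_i\notin y$ with $\Box^i\chi_i\in x$, and $\bigvee_{i\le m}\chi_i\in H(x)\setminus y$.

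The points of $W(a,\psi)$ are those that include the consistent set $\Psi=\{\psi\}\cup\{\chi\mid\Box\chi\in a\}$. By Zorn's lemma, there is a maximal set $\Sigma$ such that $\Psi\cup\{\Box^*\chi\mid\chi\in\Sigma\}$ is consistent. Extend the latter set to a point $b\in W(a,\psi)$. Let $b'\in W(a,\psi)$ and $bR^*b'$. Then $\Sigma\se H(b)\se H(b')$, and $H(b')=\Sigma$ by the maximality of $\Sigma$. Hence $H(b')\se H(b)\se b$, and so $b'R^*b$.
\end{proof}

\subsection{The selection terminates}

\begin{theorem}\label{thm:selective}
For $m>0$, the finite model property holds for every canonical subframe logic $L\supseteq\Lm$.
\end{theorem}

\begin{proof}
Let $\vf$ be $L$-consistent, $\vf\in a_0\in X$, and let $\Gamma$ be the set of subformulas of $\vf$. Start with $Y=\{a_0\}$. As long as there are $a\in Y$ and $\Di\psi\in\Gamma\cap a$ with $W(a,\psi)\cap Y=\varnothing$, choose one such pair and add to $Y$ a maximal point of $W(a,\psi)$. Call it the \emph{$\psi$-child} of $a$.

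If the process stops, then $Y$ is finite and meets $W(a,\psi)$ whenever $a\in Y$ and $\Di\psi\in\Gamma\cap a$. By induction on formulas, restricting $M$ to $Y$ preserves the truth of formulas in $\Gamma$. So $\vf$ is satisfiable in a finite frame, which validates $L$ because $L$ is canonical and subframe.

Suppose that the process does not stop. Each added point is new, and each point has at most $|\Gamma|$ children. By K\"onig's lemma, there is an infinite sequence of distinct points $a_0Ra_1Ra_2\dots$, where $a_{l+1}$ is the $\psi_l$-child of $a_l$. The points $a_0,\dots,a_l$ were already in $Y$ when $a_{l+1}$ was added, so
\begin{equation}\label{eq:new}
a_j\notin W(a_l,\psi_l)\quad\text{for all }j\le l .
\end{equation}
If $a_i$ and $a_j$ are in one cluster, then so are all points between them in the sequence. For $|i-j|>m$, such a cluster has more than $m+1$ points. Hence, by the two parts of Proposition~\ref{prop:walks},
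\begin{equation}\label{eq:far}
\text{if $|i-j|>m$ and $a_iR^{mn+1}a_j$ for some $n$, then $a_iRa_j$.}
\end{equation}

By the pigeonhole principle, there are $k<l$ such that $\psi_k=\psi_l=\psi$, and $s=l-k$ is a multiple of $m$ greater than $m+1$. Since $a_kR^{s+1}a_{l+1}$, we have $a_{l+1}\in W(a_k,\psi)$ by \eqref{eq:far}. The point $a_{k+1}$ is maximal in this set and $a_{k+1}R^sa_{l+1}$, so $a_{l+1}R^ta_{k+1}$ for some $t$. Thus $a_{k+1}$ lies on a closed walk of length $s+t$, and
$$a_l\,R\,a_{l+1}\,R^t\,a_{k+1}\,R^{(m-1)(s+t)}\,a_{k+1}.$$
This walk has length $1+mt+(m-1)s$, which is congruent to $1$ modulo $m$. Since $l-(k+1)>m$, we get $a_lRa_{k+1}$ from \eqref{eq:far}. So $a_{k+1}\in W(a_l,\psi)$, contrary to \eqref{eq:new}.
\end{proof}

\section{Definable filtrations}

A filtration is \emph{definable} if, for some finite set $\Delta$ of formulas, its equivalence is that of agreeing on all formulas in $\Delta$ \cite{KSZ20,KS24}. The equivalence in Theorem~\ref{thm:main} refers to clusters, and formulas cannot in general detect when a walk leaves a cluster. However, they can detect when $V$ decreases, and this turns out to be enough.

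\begin{theorem}\label{thm:definable}
The filtration in Theorem~\ref{thm:main} can be chosen definable.
\end{theorem}

\begin{proof}
We keep $M$, $\Gamma$, $T_i$, $V$, $U$, and $P$ from the proof of Theorem~\ref{thm:main}, and replace $\equiv$ and $Q$.

Call a map on $X$ \emph{definable} if it has finite range and each of its fibers is the truth set of a formula. Finite tuples of definable maps, and functions of such tuples, are definable. If $f$ is definable, then so are $a\mapsto f[R^n(a)]$ for each $n$ and, by \eqref{eq:star}, $a\mapsto f[R^*(a)]$. In particular, $V$ is definable.

The maps $T_i$ are definable too, since only exponents $n\le m(m+2)$ are needed in their definition. Indeed, if $a\notin R^{m+1}(a)$, then any walk from $a$ longer than $m$ can be shortened by exactly $m$. If $aR^{m+1}a$ and $aR^*b$, then $aR^jb$ for some $j\le m$, and the walks from $a$ to $b$ of lengths $j+t(m+1)$, $1\le t\le m$, realize all residues modulo $m$.

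Put
\begin{align*}
S&=\{(a,b)\in R\mid V(a)=V(b)\},\\
U_0(a)&=\textstyle\bigcup\{V(b)\mid aR^*b\text{ and }V(b)\ne V(a)\},\\
f_0(a)&=\bigl(\Gamma(a),(T_i(a))_{i\in\Zm},V(a),U_0(a)\bigr),\qquad f_{n+1}(a)=\bigl(f_n(a),f_n[S(a)]\bigr).
\end{align*}
Since $V$ does not increase along $R$, we have $S^*(a)=\{b\in R^*(a)\mid V(b)=V(a)\}$. Each $f_n$ determines $V$. So, by induction, all $f_n$ are definable, and so are the maps $a\mapsto f_n[S^*(a)]$.

Let $Z$ be the union of the singular clusters on which $U\ne V$. Then
\begin{equation}\label{eq:Psafe}
\text{if $aPb$ and $a\notin Z$, then $(a,b)$ is safe.}
\end{equation}
If the cluster of $a$ is not singular, this is Lemma~\ref{lem:P}. Otherwise $\Gamma(b)\se T_1(a)\se V(a)=U(a)$, and Proposition~\ref{prop:walks}(2) applies. Further, if $a\in Z$ lies in the cluster $C$ and $b\in R^*(a)\setminus C$, then $V(b)\se U(a)\subsetneq V(a)$. Hence
\begin{equation}\label{eq:Z}
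S(a)=R(a)\cap C\quad\text{and}\quad U_0(a)=U(a)\qquad\text{for }a\in Z .
\end{equation}

We claim that $|f_n[Z]|$ is bounded independently of $n$. Let $a$ lie in a cluster $C\se Z$. If $|C|\le m+1$, then by \eqref{eq:Z} all $f_n(a)$ are determined by the isomorphism type of $C$, colored by $f_0$ and with $a$ distinguished. Let $|C|>m+1$. By Proposition~\ref{prop:walks}(2), if distinct points $x,y\in C$ have $f_0(x)=f_0(y)$, then $f_0[S(x)]=f_0[C]=f_0[S(y)]$. So, by induction, all $f_n(a)$ are determined by $f_0(a)$ and the relation $\{(f_0(x),f_0(y))\mid x,y\in C,\ xRy\}$. In both cases there are finitely many possibilities, which proves the claim.

Since $f_{n+1}$ always determines $f_n$, we can now fix $n$ such that $f_n$ determines $f_{n+1}$ on $Z$. Put
$$E=\{(f_n(x),f_n(y))\mid x\in Z\text{ and }xSy\}.$$
Then $E(f_n(z))=f_n[S(z)]$ for all $z\in Z$. So every $E$-walk is the image under $f_n$ of an $R$-walk inside one cluster of $Z$, and consequently $(f_n[Z],E)$ satisfies \eqref{eq:Lm}.

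The set
$$Y=\{a\in X\mid f_{n+1}[S^*(a)]\se f_{n+1}[Z]\}$$
is the truth set of a formula, contains $Z$, and is closed under $S$-successors. Put $U_1(a)=U_0(a)$ for $a\in Y$, and $U_1(a)=V(a)$ for $a\notin Y$. Define:
\begin{align*}
a\equiv'b&\quad\text{iff}\quad f_n(a)=f_n(b)\text{ and }(a\in Y\Leftrightarrow b\in Y);\\
aQ'b&\quad\text{iff}\quad\text{(i) }V(b)\se U_1(a),\quad\text{or}\quad\text{(ii) }a,b\in Y\text{ and }(f_n(a),f_n(b))\in E .
\end{align*}
The equivalence $\equiv'$ has finitely many classes, each defined by a formula; let $\Delta$ consist of these formulas. The sets $\Gamma(a)$ and the relations $P$ and $Q'$ depend only on $\equiv'$-classes. We check the analog of Lemma~\ref{lem:Q}.

Let $aRb$. If $a\notin Y$ or $V(b)\ne V(a)$, then (i) holds. Otherwise $aSb$, $b\in Y$, and $f_{n+1}(a)=f_{n+1}(z)$ for some $z\in Z$. Then $f_n(a)=f_n(z)$ and $f_n(b)\in f_n[S(z)]$, so (ii) holds. Thus $R\se Q'$.

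If (ii) holds, then $f_n(a)=f_n(x)$ and $f_n(b)=f_n(y)$ for some $x,y$ in one cluster of $Z$ with $xRy$. So $(a,b)$ is safe, $V(a)=V(b)$, and, by \eqref{eq:Z}, $U_1(a)=U_1(b)$. If (i) holds and $a\in Z$, then $V(b)\se U(a)$ by \eqref{eq:Z}, and $(a,b)$ is safe by Proposition~\ref{prop:walks}(2). Together with \eqref{eq:Psafe}, this shows that all pairs in $P\cap Q'$ are safe.

Let $a_0Q'\dots Q'a_{m+1}$. If all steps satisfy (ii), then $a_0Q'a_{m+1}$ or $a_0\equiv'a_{m+1}$, since $E$ satisfies \eqref{eq:Lm}. Otherwise, let $a_jQ'a_{j+1}$ be the first step where (ii) fails. As $V$ does not increase along $Q'$, we have $V(a_{m+1})\se V(a_{j+1})\se U_1(a_j)=U_1(a_0)$, and so $a_0Q'a_{m+1}$.

In view of Lemma~\ref{lem:P}, the relation induced by $P\cap Q'$ on $X/{\equiv'}$ satisfies (F1), (F2), and \eqref{eq:Lm}.
\end{proof}

\section{Problems}

\paragraph*{Closure under subformulas}
The theory of stable canonical rules in \cite{Tak25} uses a stronger notion of definable filtration, in which $\Delta$ is closed under subformulas and depends only on $\Gamma$. Theorem~\ref{thm:definable} does not provide this. Adding subformulas to $\Delta$ refines the equivalence, and splitting an irreflexive point of the quotient may destroy \eqref{eq:Lm}. For $m=1$, the following question is noted in \cite{Tak25}.

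\begin{problem}
Do the logics $\Lm$ admit definable filtration in this stronger sense?
\end{problem}

\end{document}
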